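# Hybrid PDL with Converse and Deterministic Programs Is Not Finitely Axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hybrid PDL with converse and deterministic programs has no finite axiomatization. The same holds with graded modalities, up to the description logic $\mathcal{ZOIQ}$. No finite set of sound schematic axioms and rules is complete, even together with the hybrid rules Name and Paste and with all valid nominal-free formulas as further axioms. The unprovable formulas say that two subsets of a finite cycle that are in bijection have the same size modulo $n$. The proof uses forcing with finite partial bijections. Its main step makes the behaviour of an arbitrary two-way automaton independent of how the bijection is completed.

## 1 Introduction

Propositional dynamic logic (PDL) [8] serves both as a logic of programs and as a description logic. Three additions are standard in both roles: nominals, converse, and counting, whose weakest form says that a program is deterministic. PDL with nominals is called hybrid PDL (HPDL). With all three additions one obtains $\mathcal{ALCOIF}_{reg}$, $\mathcal{ALCOIQ}_{reg}$ and $\mathcal{ZOIQ}$.

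Reasoning is well understood when one addition is missing. Calvanese, Eiter and Ortiz [6] showed that the three corresponding fragments of $\mathcal{ZOIQ}$ are ExpTime-complete. Improving on a NExpTime procedure of Kaminski and Smolka [10], Nguyen [11] gave an ExpTime tableau calculus for HPDL and indicated extensions to converse and to graded modalities. His calculus adds a few rules for nominals to a mechanism that handles the nominal-free logic.

Axiomatizations follow a similar pattern. Segerberg's induction axiom yields finite complete systems for PDL with converse [12] and for deterministic PDL [3]. Passy and Tinchev [14] axiomatized PDL with nominals, and Gargov and Passy [9] added determinism. Recently, Tamura [16] showed that five axioms and one rule for nominals make Kozen's calculus complete for the hybrid $\mu$-calculus. With all three additions the $\mu$-calculus is undecidable [5], but this does not settle whether the corresponding PDL has a finite calculus. We know of no earlier answer to that question.

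In this article, we show that it has none. The result covers arbitrary schematic rules that preserve validity, schemes with numerical parameters, and the rules Name and Paste for fresh nominals. It remains true if all nominal-free validities are granted for free. Thus, with converse and determinism, nominals cannot be added to the underlying logic by finitely many such rules.

Forcing with partial bijections comes from work on counting principles in bounded arithmetic by Paris and Wilkie [13] and Ajtai [1]. Their formulas are first-order. Ours contain reachability, so they can traverse the whole structure and count along it, and the main lemma is correspondingly different. We also use the idea of defeating small axioms by a large modulus [7], crossing relations of two-way automata [15], filtration [8], and Löwenheim substitutions (see [2]).

Section 2 defines the logics and the calculi. Section 3 describes the construction and states the results, and Section 4 gives an example. The proofs are in Section 5, and Section 6 concludes.

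## 2 Preliminaries

### 2.1 The Logics

Let $\sigma$, $p$ and $a$ range over atomic programs, propositions and nominals, and let $k\in\mathbb N$. *Simple programs*, *programs* and *formulas* are given by

$$
\begin{aligned}
\pi&::=\sigma\mid\pi^-\mid\pi\cup\pi\mid\pi\cap\pi\mid\pi\setminus\pi,\\
\alpha&::=\pi\mid u\mid\alpha^-\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*\mid\varphi?,\\
\varphi&::=\top\mid p\mid a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\alpha\rangle\varphi\mid(\geq k\,\pi.\varphi)\mid \mathrm{Self}(\pi).
\end{aligned}
$$

A *structure* interprets atomic programs by binary relations, and propositions and nominals by sets of states. It is a *Kripke model* if every nominal denotes a singleton. The program $u$ is the universal relation, and $\alpha^-$ is the converse of $\alpha$. The formula $(\geq k\,\pi.\varphi)$ holds at states with at least $k$ $\pi$-successors satisfying $\varphi$, and $\mathrm{Self}(\pi)$ holds at states with a $\pi$-loop. The other operators are as usual.

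A formula is *valid* if it holds everywhere in every Kripke model. We write $@_a\varphi$ for $\langle u\rangle(a\wedge\varphi)$ and $\det(\pi)$ for $\neg(\geq2\,\pi.\top)$, and we identify $\alpha^{--}$ with $\alpha$.

Throughout, $L$ is any one of the following languages.

- The full language, corresponding to $\mathcal{ZOIQ}$.
- Its fragment without $\cap$, $\setminus$ and Self, with counting only along $\sigma$ and $\sigma^-$ ($\mathcal{ALCOIQ}_{reg}$).
- The smaller fragment in which counting occurs only as $\det(\sigma)$ and $\det(\sigma^-)$ ($\mathcal{ALCOIF}_{reg}$).

### 2.2 Finite Calculi

A *rule* is an expression $\varphi_1,\dots,\varphi_k/\psi$ over $L$. For $k=0$ it is an axiom. An *instance* is obtained by uniformly replacing propositions by formulas, nominals by nominals and atomic programs by programs, provided that the result is in $L$. A rule is *sound* if every instance with valid premises has a valid conclusion. Its *size* is its number of symbols, where each numeral counts as one symbol.

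**Definition 2.1.** The calculus $\mathcal H_N$ consists of:

1. all instances of all sound rules of size at most $N$;
2. all instances of all valid nominal-free formulas of $L$, of any size;
3. the following rules (cf. [4]), where the nominal $b$ does not occur in the conclusion:

$$
(\text{Name})\ \ \frac{b\to\varphi}{\varphi}\qquad\qquad
(\text{Paste})\ \ \frac{@_a\langle\alpha\rangle b\wedge @_b\psi\to\varphi}{@_a\langle\alpha\rangle\psi\to\varphi}.
$$

Every derivable formula is valid. Every finite set of sound rules is contained in some $\mathcal H_N$, also when the rules have numerical parameters. In particular, for large $N$ the calculus has modus ponens, necessitation and the usual induction axioms and rules.

## 3 Counting Formulas and Their Countermodels

Fix two atomic programs $s$ and $f$. We call $s,s^-,f,f^-$ the *letters*, and we call $\ell$ and $\ell^-$ *opposite*. Fix also an even number $P\geq2$ and a positive integer $n$ that does not divide $P$. Thus $n\geq3$.

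### 3.1 The Data Structure

**Definition 3.1.** A *block* is a finite $s$-path in which some points have a sign, $+$ or $-$, together with a partial injection $f$ from positive to negative points. The first and last points are unsigned, and no two consecutive points are signed. A block has the following *ports*:

- two *end ports*, with letter $s^-$ at the first point and letter $s$ at the last;
- a *side port* at each unmatched signed point, with letter $f$ if the point is positive and $f^-$ if it is negative.

A block is *positive* (*negative*) *of width* $k\geq1$ if it has $k$ side ports, all positive (all negative).

Two ports with opposite letters can be *joined*. This creates the corresponding edge, called a *joint*.

**Definition 3.2.** Let a positive block $F$ be designated as the *core*. A *gluing* is a nonempty finite family of *pieces* in which some disjoint pairs of ports are joined. A piece is either a copy of the core or an *ordinary* piece, which is a positive or negative block. Unjoined ports are *free*.

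The pieces are connected into *segments* by end joints and into *clusters* by side joints. A gluing is *admissible* if every cyclic segment contains a core, and every cluster contains a core or has a free side port. A *ring* is an admissible gluing with one cluster and no free ports.

**Definition 3.3.** A *condition* is a triple $c=(F,G^+,G^-)$ of blocks. The core $F$ has width $P$. The blocks $G^+$ and $G^-$ are positive and negative, and have the same width $m$, which is a multiple of $nP$. In gluings *over* $c$, the ordinary pieces are copies of $G^+$ and $G^-$.

A *gadget* is an admissible gluing over $c$ with no cyclic segment and at most one core. It is *rooted* if it has a core, and *pure* otherwise.

A condition $c'$ *extends* $c$ if its core is a rooted gadget over $c$, its other two blocks are pure gadgets over $c$, and each of the three has one segment and one cluster.

Extension is reflexive and transitive. Gadgets and rings over $c'$ are also gadgets and rings over $c$. Every condition has a ring, formed by $m/P$ copies of $F$ and one copy of $G^-$.

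A *marking* of $c$ is a set of points of its three blocks. It is inherited by copies, and hence by all gluings and extensions.

### 3.2 Certificates

An *automaton* has finitely many states, some initial and some final, and two kinds of transitions. A *test* $(q,X,q')$ can be executed at the points of a given set $X$. A *move* $(q,\ell,q')$ follows an edge with letter $\ell$. Runs start at any point, in an initial state. A move is an *exit* at ports with its own letter and an *entry* at ports with the opposite letter.

For a block $B$, the digraph $D(B)$ has the following vertices: a source $\bullet$, the configurations $(x,q)$, and the pairs $(y,t)$ where $t$ is an exit or entry at the port $y$. Its arcs are:

- $\bullet\to(x,q)$ for initial $q$;
- the steps of the automaton inside $B$;
- for $t=(q,\ell,q')$ and a port $y$ at $x$, the arc $(x,q)\to(y,t)$ if $t$ is an exit, and $(y,t)\to(x,q')$ if it is an entry.

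A vertex is *reached* if it is reachable from $\bullet$. We put $(y,\bullet)=\bullet$.

A *shortcut* is a pair $(r,t)$, where $t$ is a move and $r$ is either $\bullet$ or a move with the opposite letter. For a set $\Lambda$ of shortcuts, $D_\Lambda(B)$ adds the arc $(y,r)\to(y,t)$ for each $(r,t)\in\Lambda$ and each port $y$ where $t$ is an entry. This arc stands for a path to be supplied by the outside of $B$.

For a gluing $Y$, let $D_\Lambda(Y)$ be the union of the digraphs of its pieces. Here the sources are identified, and so are $(y,t)$ and $(y',t)$ when $y$ and $y'$ are joined. The subgraph $D^\circ_\Lambda(Y)$ has shortcut arcs only at free ports. If $Y$ forms a block, then $D^\circ_\Lambda(Y)$ is the digraph of that block, with some arcs subdivided.

A move $t$ is *hot* if $(\bullet,t)\in\Lambda$, and *cold* otherwise. A block or gluing is *closed* if all exits at its free ports that are reached in its digraph $D_\Lambda$ are hot.

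**Definition 3.4.** A *certificate* is a chain $\emptyset=\Lambda_0\subsetneq\dots\subsetneq\Lambda_k=\Lambda$ in which each step is declared to be of one of the kinds below. A block $B$, used as the core or as an ordinary piece, *satisfies* the certificate if the requirement of each step $i$ holds in $D_{\Lambda_{i-1}}(B)$.

- **(local)** The step adds one shortcut $(r,t)$. At every port $y$ where $t$ is an exit, $(y,r)$ reaches $(y,t)$.
- **(run)** The step adds $(\bullet,t)$, where $t$ has letter $s$ or $s^-$. In the core, the exit $t$ is reached. In an ordinary piece, the entry $t$ reaches the exit $t$.
- **(hub)** The step adds $(\bullet,t)$ and $(\bullet,t')$, where $t$ has letter $f$ and $t'$ has letter $f^-$. In the core, the exit $t$ is reached at every side port. In a negative piece, the entry $t$ at any side port reaches the exit $t'$ at every side port. In an ordinary positive piece, the same holds with $t$ and $t'$ exchanged.

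Each automaton has only finitely many certificates. The following theorem is proved in Section 5.2.

**Theorem 3.5.** Let $c$ be a condition, and let an automaton use markings of $c$ as tests. Then $c$ has an extension whose three blocks satisfy a common certificate and are closed for its final set $\Lambda$.

### 3.3 The Counting Formulas

Let $\mathit{pos}=\langle f\rangle\top$ and $\mathit{neg}=\langle f^-\rangle\top$. For $X\in\{\mathit{pos},\mathit{neg}\}$, put

$$
\nu_X=s;((\neg X\wedge\neg a)?;s)^*,\qquad
\mu_X=\big\langle((\nu_X;X?)^n)^*;\nu_X\big\rangle a .
$$

Suppose that $s$ is deterministic along a cycle and that the $a$-points on it do not satisfy $X$. At an $a$-point, $\mu_X$ then says that the number of $X$-points before the next $a$-point is divisible by $n$. Define

$$
\begin{aligned}
\chi_n=\Big(&a\wedge\neg\mathit{pos}\wedge\neg\mathit{neg}\wedge\langle s;s^*\rangle a\wedge\mu_{\mathit{neg}}\ \wedge\\
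&[s^*]\big(\det(s)\wedge\det(f)\wedge\det(f^-)\wedge[f\cup f^-]\langle(s^-)^*\rangle a\big)\Big)\to\mu_{\mathit{pos}} .
\end{aligned}
$$

This formula belongs to all three languages, and it is valid. Indeed, under its antecedent the states $s$-reachable from $a$ form a finite cycle. On that cycle, $f$ is a bijection from the $\mathit{pos}$-points to the $\mathit{neg}$-points.

**Theorem 3.6.** For every $N$ there is a number $P\geq2$ such that $\chi_n$ is not derivable in $\mathcal H_N$ for any $n$ that does not divide $P$.

**Corollary 3.7.** None of $\mathcal{ALCOIF}_{reg}$, $\mathcal{ALCOIQ}_{reg}$ and $\mathcal{ZOIQ}$ is axiomatized by finitely many sound rules, even together with Name, Paste and all instances of nominal-free validities.

## 4 An Illustrative Example

Write $\circ$ for an unsigned point. The *initial condition* $c_0$ has no $f$-edges and consists of

$$
F_0=\circ(+\circ)^P,\qquad G_0^+=\circ(+\circ)^{nP},\qquad G_0^-=\circ(-\circ)^{nP}.
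$$

Let $a$ hold at the first point of every copy of $F_0$.

Take $P=2$ and $n=3$, and form a ring from three copies of $F_0$ and one of $G_0^-$. Between consecutive $a$-points there are two positive points and either zero or six negative points. Hence $\chi_3$ fails at every $a$-point. The ring is not a Kripke model, because $a$ holds three times.

Now consider the automaton for $a?;s^*$, which has a single move $t$. The exit $t$ is reached in $F_0$, and in $G_0^\pm$ the entry $t$ reaches the exit $t$. One (run) step therefore gives a certificate. It shows that $\langle(s^-)^*\rangle a$ holds everywhere in every ring.

Finally, let $K=\circ-\circ-\circ$. One copy of $F_0$ and one of $K$ form a ring that is a Kripke model. Counting negative points modulo 2 does not distinguish $K$ from $G_0^-$, whereas counting modulo 3 does. Lemma 5.5 provides such a replacement block for every formula, with a width taken from a finite set that depends only on the formula. Choosing $P$ divisible by these widths makes all small rules hold in the rings.

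## 5 Proofs

### 5.1 Basic Properties of Gluings

The *charge* of a set of side ports is the number of positive ones minus the number of negative ones. The free side ports of a cluster of a gadget have charge $0$ or $P$ modulo $m$. Since $2\leq P\leq m/3$, every such cluster has at least two free side ports.

We will use the following observation.

> $(*)$ Let $i,j\geq0$ and $i-j=dm$. For all large $k$, we can join $k+d$ copies of $G^+$ and $k$ copies of $G^-$ into one cluster with exactly $i$ positive and $j$ negative free ports.

To see this, form an alternating path and attach the $|d|$ surplus pieces at different places. This uses at most three ports of each piece. The number of free ports of each sign then tends to infinity with $k$, and we join the excess in pairs.

**Lemma 5.1.**

(a) Let $Y$ be a gadget. By adding ordinary pieces and joints, we can *complete* $Y$ to a block with one segment and one cluster. This block is positive of width $P$ if $Y$ is rooted. It has width $m$ and either chosen sign if $Y$ is pure. Moreover, we may prescribe:

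- its side ports, to be any set $R$ of free ports of $Y$ of the right number and sign, provided that every cluster of $Y$ has a free side port outside $R$;
- one of its end ports, or both if they lie on different segments of $Y$.

(b) Let $y$ be a free port of a pure gadget $Y$. There is an extension in which every port with the letter of $y$ is the port $y$ of a copy of $Y$. We call this *rebuilding at $y$*.

*Proof.* (a) Put $R=\emptyset$ if no side ports are prescribed. By $(*)$, build a cluster that has one opposite free port for each free side port of $Y$ outside $R$. If $R=\emptyset$, give it the required side ports of the block as well. The charge needed is divisible by $m$, so $(*)$ applies. Join this cluster to $Y$ and concatenate all segments, putting the prescribed ones first and last.

(b) If $y$ is a side port, complete $m$ copies of $Y$, with $R$ consisting of the copies of $y$. Use the result as the new ordinary block of that sign. If $y$ is positive, also complete $F$ together with $P$ copies of $Y$ in the same way. If $y$ is an end port, prescribe it when completing $Y$ with each sign and when completing $F$ together with $Y$. ∎

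**Lemma 5.2.** Let $Y$ be an admissible gluing whose pieces satisfy a certificate. For each $i$, every arc of $D_{\Lambda_i}(Y)$ can be replaced by a path in $D^\circ_{\Lambda_i}(Y)$. If the blocks of a condition satisfy a certificate, then so do the blocks of all its extensions.

*Proof.* We use induction on $i$. By the inductive assumption, the paths required of the pieces at step $i$ exist in $D^\circ_{\Lambda_{i-1}}(Y)$. Consider a new shortcut arc at a joint.

For (local), the piece on the other side of the joint supplies the path.

For (run), go along the segment against the direction of $t$ until a core or a free port is met. This happens by admissibility. There $t$ is reached, and the intervening pieces pass it on.

For (hub), call an ordinary piece *active* if its entry $t$ or $t'$ is reached at some side port. An active piece has its corresponding exits reached at all side ports, so its ordinary neighbours in the cluster are active. Ordinary pieces with a free side port are active, and so are the neighbours of a core. By admissibility, all ordinary pieces are active. Hence both $t$ and $t'$ are reached at every side joint.

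Now let $Y$ be a block of an extension. It inherits (local) from the pieces that carry its ports, and (run) by concatenation. For (hub), start the preceding propagation at one free side port if $Y$ is pure, or at the core if $Y$ is rooted. It covers $Y$, because $Y$ has one cluster, and it uses only $\Lambda_{i-1}$. ∎

**Lemma 5.3.** A block obtained by joining closed gluings is closed. Suppose that all pieces of a ring satisfy a certificate and are closed. Then a configuration in a piece $B$ occurs in a run on the ring iff it is reached in $D_\Lambda(B)$.

*Proof.* Let $Y$ be obtained by joining closed parts, and follow a path from $\bullet$ in $D^\circ_\Lambda(Y)$. Inductively, whenever the path leaves a part, it does so by an exit reached in the digraph $D_\Lambda$ of that part. This exit is hot, so the corresponding entry is reached in the next part. This proves the first assertion and the "only if" direction. The "if" direction follows from Lemma 5.2, since a ring has no free ports. ∎

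### 5.2 Existence of Certificates

We prove Theorem 3.5. Among the certificates satisfied by some extension of $c$, fix one whose final set $\Lambda$ is maximal. One exists because the empty certificate is always satisfied. All digraphs in this subsection are the digraphs $D_\Lambda$.

A *pass* is a path in the digraph of an ordinary piece from an entry $(y,t)$ to an exit $(z,t')$ with $z\neq y$. We write $t\rightsquigarrow t'$ if $G^+$ or $G^-$ has such a pass. Among the extensions satisfying the certificate, choose one for which the transitive closure $\rightsquigarrow^+$ is minimal, and call it $c$ again.

No extension of $c$ satisfies a further certificate step. By Lemma 5.2, the requirements of such a step can be checked in the gadgets from which the new blocks are built.

**Claim 1.** Suppose that $(y,r)$ reaches the exit $(y,t)$ at a free port of a pure gadget, where $r$ is $\bullet$ or an entry. Then $(r,t)\in\Lambda$.

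Otherwise, rebuilding at $y$ gives a further (local) step. In particular, pure gadgets are closed. Also, if $t$ is hot and $t\rightsquigarrow t'$, then $t'$ is hot.

**Claim 2.** In a pure gadget, suppose that an entry reaches an exit and that they lie at different free ports. Then it does so by a sequence of passes that meet at joints.

By Lemma 5.2, there is a path made of portions that meet at joints, each leading from an entry to an exit in the digraph of one piece. Choose one with the fewest portions. The first and last portions are passes. Suppose that another portion returns to the port where it began. By Claim 1, it can be replaced by a shortcut arc of the neighbouring piece. This merges the preceding and following portions, contradicting minimality.

Claim 2 shows that the relation $\rightsquigarrow$ of any extension is contained in $\rightsquigarrow^+$. Conversely, any sequence $t_0\rightsquigarrow\dots\rightsquigarrow t_k$ with $k\geq1$ is realized in a chain of $k$ fresh pieces, which we call a *connector*.

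A *class* is a strongly connected component of $\rightsquigarrow$. It is *cyclic* if it contains a cycle. Each class is entirely hot or entirely cold.

**Claim 3.** Let $t$ belong to a cyclic class $C$, and let $y$ be a free port of a pure gadget $Y$. If $(y,t)$ is an entry, it reaches an exit in $C$ at another free port. If $(y,t)$ is an exit, it is reachable from an entry in $C$ at another free port.

Suppose that the first assertion fails, and rebuild at $y$. By Claim 2, a new pass from $t$ to a move in $C$ would give a sequence of old passes with all moves in $C$. This sequence starts at the port $y$ of a copy of $Y$. It next meets a free port of that copy at a port other than $y$, which is impossible by assumption. So $t$ lies on no cycle of the new relation, contradicting the minimality of $\rightsquigarrow^+$. The second assertion is symmetric.

It remains to close the core. Choose a rooted gadget $W$ for which the set of reached vertices of its piece $F$ is maximal. Completing $W$ cannot decrease this set, so we may assume that $W$ is a positive block of width $P$.

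Let $E$ consist of the moves of reached exits of $W$ and all their $\rightsquigarrow^+$-successors. By attaching a connector to $W$, we can obtain any move of $E$ as a reached exit at a free port of a rooted gadget. In the next two claims, $C\subseteq E$ is a cold cyclic class.

**Claim 4.** All moves of $C$ have letter $f$ or $f^-$.

Suppose that $t\in C$ has letter $s$. The case of $s^-$ is symmetric. We construct a further (run) step. For the new core, complete a rooted gadget in which the exit $t$ is reached, prescribing that port.

If $C$ contains a move with letter $f$ or $f^-$, take a connector from $t$ to $t$ through that move. Its two terminal ports lie on different segments. Complete it once with each sign, prescribing both ports. This gives the two ordinary blocks.

Otherwise, all moves of $C$ have letter $s$. By Claim 3, each of them passes through $G^+$ to a move in $C$. Hence $C$ contains a cycle of passes through $G^+$ only, and likewise a cycle through $G^-$ only. Insert many turns of these cycles into cycles through $t$. This gives words $U^+$ and $U^-$ over $\{G^+,G^-\}$, of positive and negative charge, each leading from the entry $t$ to the exit $t$.

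After taking powers, their charges are $m'$ and $-m'$ for a multiple $m'$ of $m$. For large $k$, apply $(*)$ to the pieces of $U^\pm(U^+U^-)^k$. We obtain the required ordinary blocks, of width $m'$. Both cases contradict the maximality of $\Lambda$, which proves the claim.

Since the ordinary blocks have side ports of only one sign, both letters $f$ and $f^-$ occur in $C$. Say that a port $y$ *links* to a different port $z$ if an entry in $C$ at $y$ reaches an exit in $C$ at $z$.

**Claim 5.** In each of $G^+$ and $G^-$, the side ports can be paired so that every port links only to its partner.

By Claim 3, every side port has an outgoing and an incoming link. If the claim fails, one of the two blocks therefore has ports $y,z,z'$ such that $y$ links to $z$, $z'$ links to $y$, and $z\neq z'$. Say that $(y,t_0)$ reaches $(z,t_1)$ and that $(z',t_2)$ reaches $(y,t_3)$, with all four moves in $C$.

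Join $z$ to $z'$ by a connector from $t_1$ to $t_2$, obtaining a pure gadget $Y_1$. By Claim 3, in $Y_1$ the entry $(y,t_0)$ reaches an exit in $C$ at some port $w\neq y$. Similarly, $(y,t_3)$ is reachable from an entry in $C$ at some port $w'\neq y$.

Form the double cover $Y_2$ of $Y_1$: take two copies of the block, with a connector from $z$ in each copy to $z'$ in the other. Paths lift from $Y_1$ to $Y_2$, starting from either endpoint. Let $y^1$ and $y^2$ be the copies of $y$. Then:

- $(y^1,t_0)$ reaches both $(y^2,t_3)$ and an exit in $C$ at a copy of $w$;
- $(y^2,t_3)$ is reachable both from $(y^1,t_0)$ and from an entry in $C$ at a copy of $w'$.

Arrange copies of $Y_2$ and connectors in trees. For all $k$ and all $r,r'\in C$, we obtain two pure gadgets, each with one cluster:

- a *$k$-splitter* from $r$ to $r'$, in which one entry $r$ reaches exits $r'$ at $k$ other ports;
- a *$k$-merger* from $r$ to $r'$, in which entries $r$ at $k$ ports reach one exit $r'$ at another port.

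Fix $t,t'\in C$ with letters $f$ and $f^-$. Let $S$ be a 2-splitter from $t$ to $t$, and let $y$ now denote its entry port, which is negative. By Claim 3, the exit $(y,t')$ is reachable from an entry $(v,r)$ with $r\in C$ and $v\neq y$. One of the two exit ports of $S$ differs from $v$. Call it $v'$.

Take $m+1$ copies of $S$. Join the copies of $v'$ to the entries of an $(m+1)$-merger from $t$ to $t$. Join its exit to the entry of an $(m+1)$-splitter from $t$ to $r$, and join the exits of this splitter to the copies of $v$. Now the entry $t$ at any copy of $y$ reaches the exit $t'$ at every copy of $y$. Complete this cluster, prescribing $m$ copies of $y$ as side ports. This is the new negative block. Exchanging $t$ and $t'$ gives the new positive block.

For the new core, attach a $(P+1)$-splitter from $t$ to $t$ to a reached exit $t$ of a rooted gadget. Complete the result, prescribing $P$ of the splitter's exit ports. The three blocks satisfy a further (hub) step. This contradiction proves the claim.

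List the cold classes contained in $E$ as $C_1,\dots,C_h$, so that $\rightsquigarrow$ never decreases the index. If $h=0$, then $W$ is closed and $(W,G^+,G^-)$ is the required extension. Assume $h\geq1$.

Put $W_0=W$. Obtain $W_i$ from $W_{i-1}$ by covering all its free ports with fresh ordinary pieces, as follows. If $C_i$ is cyclic, group the free side ports into pairs of equal sign. Join each pair to two ports of one fresh piece that are partners according to Claim 5 for $C_i$. Every other free port gets a fresh piece of its own.

The number of free side ports of each sign stays even, since $P$ and $m$ are even. Thus the construction is possible, and each $W_i$ is a rooted gadget.

**Claim 6.** $W_h$ is closed.

Suppose that a path from $\bullet$ ends in a cold exit at a free port. By Lemma 5.2, we may take it in $D^\circ_\Lambda(W_h)$. Removing $F$ from $W_h$ leaves a pure gadget, so by Claim 1 the path meets $F$. Its last vertex in $F$ is an exit of $F$. By the choice of $W$, this exit is already reached in $W$.

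By Claim 2, replace the remainder of the path by a sequence of passes. All its moves are cold, since the last one is. When the sequence first meets a free port of $W$, it is at a reached exit of $W$. From then on, all its moves belong to $C_1\cup\dots\cup C_h$.

We show by induction that the last departure from $W_i$ uses a move of index greater than $i$. This is clear for $i=0$. For $i>0$, the last departure from $W_{i-1}$ has index at least $i$. The next pass goes through a fresh piece of $W_i$ and does not end at a port joined to $W_{i-1}$.

If this pass ended with index $i$, both its moves would lie in $C_i$. Then $C_i$ would be cyclic, and the pass would end at the partner port, which is joined to $W_{i-1}$. So the pass ends with index greater than $i$, and so do all later passes. For $i=h$ this is impossible, which proves the claim.

Complete $W_h$ to a core $F'$. It is closed by Claims 1 and 6 and Lemma 5.3. Hence $(F',G^+,G^-)$ is the extension required by Theorem 3.5. ∎

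### 5.3 Forcing

Starting from the condition $c_0$ of Section 4, choose successive extensions $c_i=(F_i,G_i^+,G_i^-)$ with two properties.

1. $F_{i+1}$ contains copies of $G_i^+$ and $G_i^-$, besides $F_i$.
2. For every automaton whose tests are markings of some $c_i$, the blocks of all sufficiently late conditions satisfy a common certificate and are closed.

The first property is obtained from Lemma 5.1. For the second there are countably many tasks. Theorem 3.5 carries out each of them, and Lemmas 5.2 and 5.3 show that it stays accomplished.

A *valuation* $g$ maps each proposition to a marking of some $c_i$ and each nominal to a point of some $F_i$. For a given formula, it turns all sufficiently late rings into structures. A nominal $b$ holds at all copies of $g(b)$, and atomic programs other than $s$ and $f$ are empty.

In any ring, the four letters denote pairwise disjoint irreflexive partial functions, and their union is connected. The following equivalences therefore hold uniformly in rings.

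- Every simple program is a union of letters, possibly the empty union $(\neg\top)?$.
- $u$ is $(s\cup s^-\cup f\cup f^-)^*$, and $\mathrm{Self}(\pi)$ is false.
- $(\geq k\,\pi.\psi)$ is the disjunction, over the $k$-element sets $S$ of letters of $\pi$, of $\bigwedge_{\ell\in S}\langle\ell\rangle\psi$.

Call a formula *basic* if it has no counting, Self, $u$, $\cap$ or $\setminus$, and has no atomic programs except $s$ and $f$. Every formula is thus equivalent in rings to a basic one.

**Lemma 5.4.** For every formula $\varphi$ and valuation $g$, some marking of some $c_i$ is the truth set of $\varphi$ in every ring over $c_i$.

*Proof.* We use induction on basic formulas. Only $\langle\alpha\rangle\psi$ needs an argument. Its truth set consists of the endpoints of accepting runs of an automaton for $\psi?;\alpha^-$. By induction, the tests of this automaton are markings. Property 2 and Lemma 5.3 give the required marking. ∎

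We say that this marking *decides* $\varphi$. A formula is *forced under $g$* if it holds everywhere in all rings over $c_i$, for large $i$. It is *forced* if it is forced under every valuation. Lemma 5.4 and property 1 give:

> $(**)$ If $\varphi$ is not forced under $g$, then there is a point $x$ of some $F_i$ such that $\varphi$ fails at all copies of $x$ in all rings over $c_i$.

The next lemma turns such a failure into a countermodel with a single core.

**Lemma 5.5.** For every basic formula $\theta$ there is a number $k_\theta\geq1$, independent of $P$ and $n$, with the following property. If $k_\theta$ divides $P$ and $\theta$ is not forced, then $\theta$ fails in a Kripke model whose underlying frame is a ring.

*Proof.* Consider blocks whose points are labelled by sets of subformulas of $\theta$. Let $A_\theta$ be the disjoint union of automata for $\psi?;\alpha^-$, one for each subformula $\langle\alpha\rangle\psi$. Its tests read the labels.

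Call a labelled block *correct* for a certificate of $A_\theta$ if:

- it satisfies the certificate and is closed;
- its labels respect the Boolean connectives;
- $\langle\alpha\rangle\psi$ labels $x$ iff $(x,q)$ is reached in its digraph $D_\Lambda$ for a final state $q$ of the corresponding automaton.

Suppose that all pieces of a ring are correct for one certificate, and interpret propositions and nominals by the labels. By Lemma 5.3 and induction on subformulas, the labels agree with truth.

For each certificate that has a correct negative block with no nominal in any label, fix one such block. Let $k_\theta$ be the product of their widths. This is a finite product that depends only on $\theta$.

Now suppose that $\theta$ is not forced under $g$. Label the blocks by markings that decide the subformulas of $\theta$. Choose $j$ so large that:

- $F_j$ contains the values of the nominals of $\theta$ and a point where $\theta$ is false;
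- the blocks of $c_j$ satisfy a certificate of $A_\theta$ and are closed.

Both $F_j$ and $G_j^-$ occur in a ring over $c_j$, so they are correct by Lemma 5.3. No nominal labels a point of $G_j^-$. We have therefore fixed a block $K$ for this certificate, and its width $k$ divides $P$.

Arrange one copy of $F_j$ and $P/k$ copies of $K$ in a cycle. Join all side ports of the copies of $K$ to those of $F_j$. This is a ring of correct pieces, so $\theta$ fails in it. Each nominal of $\theta$ holds at exactly one point. ∎

### 5.4 Soundness of Small Rules

**Lemma 5.6.** For every $N$ there is an even $P\geq 2$ such that the following holds for all $n$ not dividing $P$. Consider an instance of a sound rule of size at most $N$. Let $\varphi'$ be the conjunction of its premises, and let $\psi'$ be its conclusion. If $\varphi'$ is valid, then $[u]\varphi'\to\psi'$ is forced.

*Proof.* Rename the propositions and atomic programs of the rule so that they differ from $s$ and $f$ and do not occur in the instance. Call an atomic program of the rule *restricted* if it occurs in the program of a counting formula or of Self, or in an argument of $\cap$ or $\setminus$. The instance replaces restricted programs by simple programs.

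Carry out the substitution first on nominals and restricted programs. This gives $\varphi_0$ and $\psi_0$. Let $\varsigma$ be the rest of the substitution, so that $\varphi'=\varphi_0\varsigma$ and $\psi'=\psi_0\varsigma$.

*Step 1: the formula $\xi=[u]\varphi_0\to\psi_0$ is valid.* Put $\delta=[u]\varphi_0$. Replace the propositions and unrestricted programs of the rule by

$$
p\mapsto(\delta\wedge p)\vee(\neg\delta\wedge p\varsigma),\qquad
\sigma\mapsto(\delta?;\sigma)\cup((\neg\delta)?;\sigma\varsigma).
$$

This gives another instance of the rule in $L$. In any Kripke model, $\delta$ is true everywhere or nowhere. The new premise is equivalent to $\varphi_0$ in the first case and to $\varphi'$ in the second. It is therefore valid, and so is the new conclusion. In models of $\delta$, that conclusion is equivalent to $\psi_0$.

*Step 2: reduction to finitely many formulas.* In the images of restricted programs, treat atomic programs other than $s$ and $f$ as empty. Apply the equivalences of Section 5.3 to $\xi$. We obtain a formula $\xi_1$ that is basic except for the unrestricted programs $\sigma$.

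By Step 1, $\xi_1$ holds in every Kripke model on a ring, under every interpretation of these programs. Up to renaming, there are only finitely many possibilities for $\xi_1$, given $N$. Indeed, each restricted program becomes one of 16 unions, and all numerals above 4 have the same effect.

*Step 3: removal of the unrestricted programs.* For each subformula $\langle\alpha\rangle\eta$ of $\xi_1$, fix a finite automaton for $\alpha$ over tests, atomic programs and their converses. Let $\alpha_q$ be a program for this automaton started in state $q$. Let $\Phi$ consist of the subformulas of $\xi_1$ and all the formulas $\langle\alpha_q\rangle\eta$.

Suppose that $\xi\varsigma$, which is $[u]\varphi'\to\psi'$, is not forced under $g$. In late rings, interpret $p$ as $p\varsigma$ and $\sigma$ as $\sigma\varsigma$. The *type* of a point is the set of formulas of $\Phi$ true there.

By Lemma 5.4, the set of points of each type $\tau$ is a marking. Let $R_\sigma$ be the set of pairs of types connected by a $\sigma$-edge. Membership in $R_\sigma$ is expressed by a formula of the form $\langle u\rangle(\dots)$, so $R_\sigma$ is the same in all sufficiently late rings.

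Introduce a proposition $p_\tau$ for each type, interpreted by its marking. Obtain a basic formula $\theta$ from $\xi_1$ by replacing each unrestricted $\sigma$ with

$$
\bigcup_{(\tau,\tau')\in R_\sigma}p_\tau?;(s\cup s^-\cup f\cup f^-)^*;p_{\tau'}?\,.
$$

We check by induction that every subformula of $\xi_1$ keeps its truth set. The new relation contains the old one, so an old witness for $\langle\alpha\rangle\eta$ remains a witness. Conversely, follow a new accepting run backwards. At each configuration $(x,q)$, the formula $\langle\alpha_q\rangle\eta$ holds at $x$ in the old interpretation. This is because every new edge connects two types that are connected, in the same direction, by an old edge.

Hence $\theta$ is not forced. Up to renaming, $\theta$ belongs to a finite set that depends only on $N$. Let $P$ be an even common multiple of the numbers $k_\theta$ for this set. By Lemma 5.5, $\theta$ fails in a Kripke model on a ring. But $\theta$ is an instance of $\xi_1$, which contradicts Step 2. ∎

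### 5.5 Incompleteness

We prove Theorem 3.6. Take $P$ from Lemma 5.6, and let $n$ not divide $P$. We show by induction on derivations that every formula derivable in $\mathcal H_N$ is forced.

For an instance of a sound rule, the premises are valid because they are derivable, and they are forced by induction. The conclusion is then forced by Lemma 5.6.

An instance of a valid nominal-free formula holds in every structure, and in particular in every ring.

For Name, suppose that $\varphi$ is not forced under $g$. Choose $x$ by $(**)$ and change $g(b)$ to $x$. Then $b\to\varphi$ is not forced.

For Paste, suppose that the conclusion is not forced under $g$. In all late rings, $@_a\langle\alpha\rangle\psi$ is then true and $\varphi$ fails somewhere. So $\psi\wedge\langle\alpha^-\rangle a$ holds somewhere in these rings. Applying $(**)$ to its negation, we find a point $x$ of some $F_i$ at all of whose copies it holds. Change $g(b)$ to $x$. Both $@_a\langle\alpha\rangle b$ and $@_b\psi$ become true, so the premise is not forced.

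Finally, let $g(a)$ be the first point of $F_0$. Every ring over any $c_i$ is a ring over $c_0$. In it, $s$ is a permutation, every $s$-cycle contains an $a$-point, and $f$ is a bijection from the positive to the negative points. Between consecutive $a$-points, the number of negative points is divisible by $n$, and the number of positive points is congruent to $P$ modulo $n$.

Since $n$ does not divide $P$, the formula $\chi_n$ fails at every $a$-point. It is not forced, and hence it is not derivable. ∎

## 6 Concluding Remarks

We have shown that HPDL with converse and determinism, and its extensions up to $\mathcal{ZOIQ}$, have no finite complete calculus made of sound schematic rules, Name and Paste. One nominal and two atomic programs suffice for the unprovable formulas. Since all nominal-free validities were available as axioms, stronger nominal-free reasoning cannot repair the incompleteness. This limits the approach that succeeds for HPDL and the hybrid $\mu$-calculus, where a few rules for nominals are added to a complete method for the underlying logic.

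The proof neither uses nor gives a decision procedure, and we have not estimated $P$ in terms of $N$. The theorem also leaves room for rules with other side conditions. A natural candidate is induction on a nominal used as a parameter of the induction formula. We do not know whether such a rule yields a finite complete calculus.

## References

1. M. Ajtai. The independence of the modulo $p$ counting principles. *Proc. STOC*, 1994.
2. F. Baader, S. Ghilardi. Unification in modal and description logics. *Logic Journal of the IGPL* 19, 2011.
3. M. Ben-Ari, J. Y. Halpern, A. Pnueli. Deterministic propositional dynamic logic: finite models, complexity, and completeness. *J. Comput. Syst. Sci.* 25, 1982.
4. P. Blackburn, B. ten Cate. Pure extensions, proof rules, and hybrid axiomatics. *Studia Logica* 84, 2006.
5. P. A. Bonatti, A. Peron. On the undecidability of logics with converse, nominals, recursion and counting. *Artificial Intelligence* 158, 2004.
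6. D. Calvanese, T. Eiter, M. Ortiz. Regular path queries in expressive description logics with nominals. *Proc. IJCAI*, 2009.
7. J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.
8. M. J. Fischer, R. E. Ladner. Propositional dynamic logic of regular programs. *J. Comput. Syst. Sci.* 18, 1979.
9. G. Gargov, S. Passy. Determinism and looping in combinatory PDL. *Theor. Comput. Sci.* 61, 1988.
10. M. Kaminski, G. Smolka. A goal-directed decision procedure for hybrid PDL. *J. Autom. Reasoning* 52, 2014.
11. L. A. Nguyen. ExpTime tableaux with global caching for hybrid PDL. arXiv:1705.00848, 2017.
12. R. Parikh. The completeness of propositional dynamic logic. *Proc. MFCS*, 1978.
13. J. Paris, A. Wilkie. Counting problems in bounded arithmetic. In *Methods in Mathematical Logic*, LNM 1130, 1985.
14. S. Passy, T. Tinchev. An essay in combinatory dynamic logic. *Information and Computation* 93, 1991.
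15. J. C. Shepherdson. The reduction of two-way automata to one-way automata. *IBM J. Res. Dev.* 3, 1959.
16. K. Tamura. Completeness of Kozen's axiomatisation of the hybrid $\mu$-calculus. arXiv:2612.32246, 2026.
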